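\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm-no}{Theorem}
\newtheorem*{main-no}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Adiabatic limits for Lagrange multipliers without gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schecter and Xu studied the gradient flow of a Lagrange multiplier function $f(x)+\eta\mu(x)$ when the speed of the multiplier is scaled by $\lambda^2$. Their main theorem states that the fast-slow orbits arising as $\lambda\to0$ define a chain complex which computes the homology of $\mu^{-1}(0)$. We give a short proof that uses no gluing, no exchange lemma, and no analysis of the passage through a fold for $\lambda>0$. The count of fast-slow orbits is expressed as a relation between singular chains that avoid the limiting stable sets. Since chains have compact support, the relation persists for small $\lambda$. The same argument identifies the Morse complex for large $\lambda$.
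\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a closed Riemannian manifold $(M,g)$ of dimension $n$ and smooth functions $f,\mu$ on it, with $0$ a regular value of $\mu$. Put
\[
N=\mu^{-1}(0),\qquad Y=M\times\R,\qquad f_\eta=f+\eta\mu .
\]
The critical points of $f|_N$ correspond to those of the Lagrange multiplier function $\F(x,\eta)=f_\eta(x)$ on $Y$. For the metric $g_\lambda=g\oplus\lambda^{-2}d\eta^2$, the negative gradient flow of $\F$ is
\begin{equation}\label{flow}
x'=-\nabla f_\eta(x),\qquad \eta'=-\lambda^2\mu(x).
\end{equation}
Let $\Lambda^{reg}$ be the set of $\lambda>0$ for which this flow is Morse--Smale. For such $\lambda$, counting modulo $2$ the orbits between critical points of adjacent index gives the Morse--Smale--Witten complex $\C^\lambda$.

When $\lambda=0$ the multiplier is frozen, and generically the rest points of \eqref{flow} form a curve $S$. A \emph{fast-slow orbit} is a finite chain of orbits of the frozen system and arcs of $S$, along which $\F$ decreases. Counting fast-slow orbits between critical points of adjacent index gives an operator $\partial^0$ on the graded vector space $\C^0$ spanned by the critical points.

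Schecter and Xu \cite{SX} proved the following two results for generic data. We reprove both under a subset of their assumptions; the precise statements are Theorems \ref{large}, \ref{main} and \ref{conv}.

\begin{thm-no}
For large $\lambda\in\Lambda^{reg}$, the complex $\C^\lambda$ is the Morse--Smale--Witten complex of $(f|_N,g|_N)$, with degrees raised by one.
\end{thm-no}

\begin{main-no}
The pair $(\C^0,\partial^0)$ is a chain complex, and $H_k(\C^0,\partial^0)$ is canonically isomorphic to $H_{k-1}(N;\Z_2)$. As $\lambda\to0$, connecting orbits of \eqref{flow} subconverge to fast-slow orbits, and $\C^\lambda=\C^0$ for small $\lambda\in\Lambda^{reg}$.
\end{main-no}

All homology is singular homology with $\Z_2$ coefficients. Assumptions are introduced as they are needed and then remain in force, except that (A5) is used only in Section \ref{s3}. They carry the same labels as in \cite{SX}. Assumptions (A2), (A4) and (A6) of that paper will not be used.

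\subsection{Outline}

Let $B_k$ be the set of points from which one can descend to a critical point of index at least $k$. For $\lambda>0$ the complements of the $B_k$ form a cellular filtration. The Morse differential is the connecting map of this filtration, evaluated on small descending discs at the critical points. A formula for this map is an identity between finitely many singular chains, each avoiding some $B_k$. The $B_k$ are upper semicontinuous in $\lambda$, so such a formula need only be checked in the limit. This is explained in Section \ref{s2}.

Section \ref{s3} applies the principle to $\lambda\to\infty$. It is not needed for the Main Theorem.

Section \ref{s4} describes the frozen system, and Section \ref{s5} checks the formula at $\lambda=0$. Along the fast-slow orbits to be counted, $B_k$ is a topological manifold except at finitely many junctions. So it has a meridian, whose homology class is constant between junctions. At a junction, a small sphere shows that the incoming meridian is the sum of the outgoing ones. Adding up gives one term for each fast-slow orbit.

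\subsection{Earlier work}

The proof in \cite{SX} constructs a unique true orbit near each isolated fast-slow orbit. It does so with an extension of the general exchange lemma and the asymptotics of the passage through a fold. It then computes the homology by continuation to large $\lambda$ and a second adiabatic limit. Our argument bypasses these steps. It gives equality of the counts modulo $2$, which is what the theorems assert, and does not reprove the bijection between orbits. The definition of $\C^0$ and the generic assumptions come from \cite{SX}, and Lemma \ref{fast} is a version of the dimension count there.

Frauenfelder \cite[Appendix A]{Fr} computed the Morse homology of $\F$ by deforming the data. Frauenfelder and Weber \cite{FW} treat the limit $\lambda\to\infty$ by Newton iteration. Banyaga and Hurtubise \cite{BH} prove the Morse--Bott analogue of the equality $\C^\lambda=\C^0$, in which there are no folds.

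The description of the Morse differential as a connecting map is classical; see \cite{Fl,Sa}, and \cite{AM} for cellular filtrations. Topological substitutes for gluing also have a history. The Conley index is used in \cite{GKMOR} to show that singular orbits of fast-slow systems persist, and in \cite[\S4]{Po} to treat a different adiabatic limit. What we add is the use of the limiting stable sets themselves as the filtration, and the computation with meridians.

\section{Stable sets and the complex of $(\F,g_\lambda)$}\label{s2}

\subsection{Critical points}

We assume:
\begin{enumerate}
\item[(A1)] $(M,g)$ is a closed Riemannian manifold.
\item[(A3)] $0$ is a regular value of $\mu$, and $\bar f=f|_N$ is a Morse function.
\end{enumerate}
At a critical point $p=(x_p,\eta_p)$, the Hessian of $\F$ restricts on $T_{x_p}N$ to that of $\bar f$. The $\eta$-direction is isotropic, is orthogonal to $T_{x_p}N$, and pairs nontrivially with $\nabla\mu$. So the orthogonal complement of $T_{x_p}N$ has signature $(1,1)$. Thus $\F$ is a Morse function with finitely many critical points, and $\ind p=\ind(x_p,\bar f)+1$. We write $\Crit$ for the set of critical points of $\F$, and $\Crit_k$ for those of index $k$.

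\subsection{Paths and compactness}

For $\lambda\ge0$ let $X_\lambda$ be the vector field \eqref{flow}. It is complete, since $\eta'$ is bounded. Put
\[
Q_\lambda=-d\F(X_\lambda)=|\nabla f_\eta|^2+\lambda^2\mu^2 .
\]

\begin{defn}
A \emph{$\lambda$-path} from $y$ to $y'$ is a continuous curve $\gamma\colon[\F(y'),\F(y)]\to Y$ joining these points, such that $\F(\gamma(c))=c$, and $d\gamma/dc=-X_\lambda/Q_\lambda$ wherever $X_\lambda\ne0$. We traverse it in the direction of decreasing $c$. For $q\in\Crit$, the \emph{stable set} $B^\lambda(q)$ consists of the points from which there is a $\lambda$-path to $q$.
\end{defn}

For $\lambda>0$, a $\lambda$-path is a segment of a broken orbit. When comparing paths we extend them to $\R$ by constants.

\begin{lem}\label{compact}
Let $\lambda_\nu\to\lambda\in[0,\infty)$, and suppose that $X_\lambda$ has finitely many zeros on each level set of $\F$. Then any sequence of $\lambda_\nu$-paths $\gamma_\nu$ with convergent endpoints has a subsequence converging uniformly to a $\lambda$-path. In particular $B^\lambda(q)$ is closed, and a compact set that misses $B^\lambda(q)$ also misses $B^{\lambda'}(q)$ for all $\lambda'$ near $\lambda$.
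\end{lem}

\begin{proof}
The paths lie in a region $|\F|\le R$, where $|\eta\mu|\le R+\max|f|$. As $0$ is a regular value of $\mu$, there is a $K$ such that
\begin{equation}\label{bound}
|\F|\le R\ \text{ and }\ |\eta|\ge K\quad\Longrightarrow\quad|\nabla f_\eta|\ge1 .
\end{equation}
Where $|\nabla f_\eta|\ge1$ we have $|d\eta/dc|=\lambda_\nu^2|\mu|/Q_{\lambda_\nu}\le\lambda_\nu/2$ along $\gamma_\nu$. So the paths stay in one compact set.

Fix $c$ and $\epsilon>0$. Cover the zeros of $X_\lambda$ on $\F^{-1}(c)$ by open balls whose diameters sum to less than $\epsilon$. There is a constant $C$ such that, for small $\theta$ and large $\nu$, the restriction of $\gamma_\nu$ to $[c-\theta,c+\theta]$ has speed at most $C$ outside these balls. Its image therefore has diameter at most $\epsilon+2C\theta$. Hence the $\gamma_\nu$ are equicontinuous, and the Arzel\`a--Ascoli theorem applies. The differential equation passes to the limit away from the zeros of $X_\lambda$.
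\end{proof}

The hypothesis on zeros holds for every $\lambda>0$. For such $\lambda$, the bound on $\eta$ also shows that along a forward orbit either $\F\to-\infty$ or the orbit converges to a critical point.

\subsection{The filtration}

Suppose we are given closed sets $B(q)\subset Y$, for $q\in\Crit$. Put
\[
B_k=\bigcup_{\ind q\ge k}B(q),\qquad G_k=H_k(Y\setminus B_{k+1},\,Y\setminus B_k),
\]
and let $\delta\colon G_{k+1}\to G_k$ be the connecting map of the triple. Then $\delta^2=0$. Superscripts will indicate which sets $B(q)$ are meant.

A \emph{descending disc} at $p\in\Crit_k$ is a smooth closed $k$-disc $D_p$ centered at $p$, such that $\Hess\F$ is negative definite on $T_pD_p$ and $\F<\F(p)$ on $D_p\setminus\{p\}$. A choice of such discs is \emph{adapted} to the sets $B(q)$ if
\[
D_p\cap B(p)=\{p\},\qquad D_p\cap B(q)=\emptyset\quad\text{when } q\ne p \text{ and }\ind q\ge\ind p .
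\]
Each $D_p$ then has a class $[D_p]\in G_{\ind p}$.

We use the Thom isomorphism in the following form. If $V$ is a submanifold of codimension $k$ in a manifold $O$, and is closed as a subset, then $H_j(O,O\setminus V)\cong H_{j-k}(V)$. For $j=k$, a compact $k$-manifold transverse to $V$, with boundary off $V$, is sent to its intersection numbers with the components of $V$.

\begin{prop}\label{cell}
Let $\lambda>0$, and let the discs $D_p$ be adapted to the sets $B^\lambda(q)$.
\begin{enumerate}
\item The classes $[D_p]$, $p\in\Crit_k$, form a basis of $G^\lambda_k$ that does not depend on the discs.
\item If $\lambda\in\Lambda^{reg}$, this basis identifies $(G^\lambda,\delta)$ with $\C^\lambda$.
\item There is a canonical isomorphism $H_k(G^\lambda,\delta)\cong H_{k-1}(N)$.
\end{enumerate}
\end{prop}

\begin{proof}
Adaptedness implies that the index drops along every connecting orbit. Hence the stable manifold of $q\in\Crit_k$ is $B^\lambda(q)\setminus B^\lambda_{k+1}$. So $B^\lambda_k\setminus B^\lambda_{k+1}$ is a disjoint union of contractible submanifolds of codimension $k$, each closed in $Y\setminus B^\lambda_{k+1}$. The disc $D_p$ meets this union only at $p$, and does so transversally because $\Hess\F$ is positive definite along the stable manifold. The Thom isomorphism gives (1), and also
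\begin{equation}\label{vanish}
H_j(Y\setminus B^\lambda_{k+1},\,Y\setminus B^\lambda_k)=0\qquad(j\ne k).
\end{equation}

For (2), take $D_p$ to be a small disc in the unstable manifold of $p\in\Crit_{k+1}$. Its boundary meets the stable manifold of $q\in\Crit_k$ transversally, once for each orbit from $p$ to $q$.

For (3), the argument that identifies cellular with singular homology \cite[\S2.2]{Ha} applies by \eqref{vanish}, and gives $H_k(G^\lambda,\delta)\cong H_k(Y,Y\setminus B^\lambda_0)$. Let $Y_-=\{\F<\min f\}$. The set $Y\setminus B_0^\lambda$ consists of the orbits along which $\F\to-\infty$. It is thus the increasing union of the images of $Y_-$ under the backward flow, and $Y_-$ includes into each image as a homotopy equivalence. Moreover $Y_-$ consists of one open half-line over each point of $M\setminus N$. Therefore
\[
H_k(G^\lambda,\delta)\cong H_k(Y,Y_-)\cong H_k(M,M\setminus N)\cong H_{k-1}(N).
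\]
Explicitly, a cycle in $G^\lambda_k$ is represented by a chain in $Y\setminus B^\lambda_{k+1}$ with boundary in $Y_-$, and is sent to the class of that chain.
\end{proof}

\subsection{Passing to a limit}

\begin{prop}\label{compare}
Let $\lambda_*\in\{0,\infty\}$. Suppose we have closed sets $B^*(q)$, descending discs $D_p$ adapted to them, and numbers $a(p,q)\in\Z_2$, such that:
\begin{enumerate}
\item[(a)] a compact set that misses $B^*(q)$ also misses $B^\lambda(q)$ for all $\lambda$ near $\lambda_*$;
\item[(b)] $\delta[D_p]=\sum_{q\in\Crit_k}a(p,q)[D_q]$ in $G^*_k$, for all $k$ and all $p\in\Crit_{k+1}$.
\end{enumerate}
Then $p\mapsto\sum_q a(p,q)\,q$ is the differential of a chain complex. This complex equals $\C^\lambda$ for $\lambda\in\Lambda^{reg}$ near $\lambda_*$, and its homology in degree $k$ is canonically $H_{k-1}(N)$.
\end{prop}

\begin{proof}
We have $D_p\cap B^\lambda(p)=\{p\}$, because $\F\ge\F(p)$ on $B^\lambda(p)$. So by (a) the discs are adapted to the $B^\lambda(q)$ for $\lambda$ near $\lambda_*$. Condition (b) says that
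\[
\partial D_p+\sum_q a(p,q)D_q=\partial b+b'
\]
for singular chains $b$ in $Y\setminus B^*_{k+1}$ and $b'$ in $Y\setminus B^*_k$. These chains have compact support, so for $\lambda$ near $\lambda_*$ they avoid $B^\lambda_{k+1}$ and $B^\lambda_k$ respectively. Hence (b) holds in $G^\lambda_k$ for all $\lambda$ in an interval ending at $\lambda_*$, and Proposition \ref{cell} applies.

It remains to see that the isomorphism in Proposition \ref{cell}(3) is the same for all $\lambda$ in this interval. The statement that a chain represents a given cycle is again an identity between chains avoiding $B^\lambda_{k+1}$ or $B^\lambda_k$. By Lemma \ref{compact} it persists under small changes of $\lambda$. So the isomorphism is locally constant, hence constant.
\end{proof}

\section{Adiabatic limit $\lambda\to\infty$}\label{s3}

In this section we assume:
\begin{enumerate}
\item[(A5)] The pair $(\bar f,g|_N)$ is Morse--Smale.
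\end{enumerate}

\begin{thm}\label{large}
For all sufficiently large $\lambda\in\Lambda^{reg}$, the map $p\mapsto x_p$ is an isomorphism from $\C^\lambda$ to the Morse--Smale--Witten complex of $(\bar f,g|_N)$ that lowers degree by one.
\end{thm}

\begin{proof}
Let $\bar B(q)\subset N$ be the closed set of points joined to $x_q$ by a broken orbit of $-\nabla\bar f$. We apply Proposition \ref{compare} to $B^*(q)=\bar B(q)\times\R$. Near $N$ use coordinates $(\xi,r)\in N\times(-\epsilon,\epsilon)$ in which $r=\mu$ and $\xi$ is constant along the gradient lines of $\mu$.

\emph{Condition} (b). Let $\bar D_p$ be a small disc about $x_p$ in its unstable manifold in $N$, and put
\[
D_p=\{(\xi,\,r,\,\eta_p-Cr):\ \xi\in\bar D_p,\ |r|\le\theta\}.
\]
On this set $\F=f(\xi,r)+\eta_pr-Cr^2$. So it is a descending disc if we take $C$ large and then $\bar D_p$ and $\theta$ small. By (A5) these discs are adapted. The components of $B^*_k\setminus B^*_{k+1}$ are the products with $\R$ of the stable manifolds of the $x_q$, for $q\in\Crit_k$. The component of $q$ meets $D_q$ once. For $p\in\Crit_{k+1}$, it meets $\partial D_p$ once for each orbit from $x_p$ to $x_q$. All these intersections are transverse, so (b) follows from the Thom isomorphism.

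\emph{Condition} (a). Let $\lambda_\nu\to\infty$, and let points of $B^{\lambda_\nu}(q)$ converge to $(x,\eta)$. We must show that $x\in\bar B(q)$. By treating the pieces of a broken orbit one at a time, we may suppose that these points start forward orbits $(x_\nu(t),\eta_\nu(t))$ converging to $q$. The energy $\int_0^\infty(|x_\nu'|^2+\lambda_\nu^2\mu(x_\nu)^2)\,dt$ is the drop in $\F$, so it is bounded by a constant $E$. Hence
\[
\mu(x_\nu(t))^2\le2\max|d\mu|\int_t^\infty|\mu(x_\nu)|\,|x_\nu'|\le E\max|d\mu|/\lambda_\nu .
\]
Thus $x\in N$, and $\xi_\nu=\xi(x_\nu)$ is defined for large $\nu$. Since $d\xi(\nabla\mu)=0$, the multiplier drops out of its equation:
\[
\xi_\nu'=-d\xi(\nabla f(x_\nu))=-\nabla\bar f(\xi_\nu)+o(1),\quad\text{uniformly for }t\ge0 .
\]

Let $L$ be the set of subsequential limits of sequences $\xi_\nu(t_\nu)$ with $t_\nu\ge0$. It is closed and forward invariant under $-\nabla\bar f$. If $x\notin\bar B(q)$, then $L\setminus\bar B(q)$ contains a critical point of $\bar f$. Let $w$ be a lowest one. Along a subsequence, $\xi_\nu$ comes arbitrarily close to $w$, and then leaves a fixed small ball about $w$ on its way to $x_q$. The time this takes tends to infinity, so the exit points accumulate at a point of $L$ on the unstable manifold of $w$. The orbit of that point ends at a lower critical point in $L\setminus\bar B(q)$, a contradiction.
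\end{proof}

\section{The fast-slow system}\label{s4}

From now on $\lambda=0$. The \emph{fast flow} is the flow of $X_0$. It preserves each \emph{slice} $M\times\{\eta\}$. A \emph{fast orbit} is a nonconstant orbit of this flow.

\subsection{The slow manifold}

Let $S$ be the zero set of $X_0$. For $z=(x,\eta)\in S$, let $A_z$ be the Hessian of $f_\eta$ at $x$, and let $i(z)$ be its number of negative eigenvalues. We assume:
\begin{enumerate}
\item[(A7)] The section $(x,\eta)\mapsto\nabla f_\eta(x)$ is transverse to zero. Thus $S$ is a smooth curve.
\item[(A8)] The zeros of $\det A_z$ on $S$ are simple. We call them \emph{folds}.
\item[(A9)] The function $\mu$ does not vanish at a fold.
\end{enumerate}
Folds and points of $\Crit$ are called \emph{special}, and the other points of $S$ are called \emph{ordinary}. A local maximum of $\F|_S$ is a \emph{source}, and a local minimum is a \emph{sink}. Define
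\[
e(z)=\begin{cases}i(z)+1&\text{if $z$ is a source,}\\ i(z)&\text{otherwise.}\end{cases}
\]

\begin{lem}\label{slow}
The function $\eta|_S$ is Morse, and its critical points are the folds. The function $\F|_S$ is proper and Morse, and its critical points are the special points. For $p\in\Crit$,
\begin{equation}\label{split}
\Hess_p\F=A_p\oplus\Hess_p(\F|_S)\quad\text{on } T_pY=T_{x_p}M\oplus T_pS,
\end{equation}
and so $e(p)=\ind p$.
\end{lem}

\begin{proof}
The tangent line of $S$ is the kernel of the $n\times(n+1)$ matrix $(A_z,\nabla\mu)$, which has rank $n$. By Cramer's rule, $d\eta|_S$ is locally $\det A_z$ times a nonvanishing form. This proves the first claim.

On $S$ we have $d\F=\mu\,d\eta$. So the critical points of $\F|_S$ are the special points, and the folds are nondegenerate by (A9). A point $p\in\Crit$ is not a fold, so $T_pS$ is complementary to $T_{x_p}M$. Differentiating $d_x\F=0$ along $S$ shows that these subspaces are orthogonal for $\Hess_p\F$. This gives \eqref{split}, and with it the nondegeneracy of $\F|_S$ at $p$. Properness follows from \eqref{bound}.
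\end{proof}

In particular Lemma \ref{compact} applies to $\lambda=0$. Also, $S$ meets each slice in a finite set, so every fast orbit converges at both ends to points of $S$.

\subsection{Local models}

We use Shoshitaishvili's reduction principle \cite{Sh}, \cite[\S5.1]{Ku}. It states that near a zero, a smooth vector field is topologically equivalent to the product of its restriction to a center manifold with the saddle $u'=u$, $v'=-v$. Here $\dim u$ and $\dim v$ are the numbers of eigenvalues with positive and negative real part.

Let $z\in S$ and $j=i(z)$. If $z$ is not a fold, then $S$ is a center manifold, and the model is
\begin{equation}\label{m0}
u'=u,\quad v'=-v,\quad s'=0,\qquad(u,v,s)\in\R^j\times\R^{n-j}\times\R .
\end{equation}

If $z$ is a fold, then by (A7) the linearization has a double eigenvalue $0$ with one-dimensional kernel. A center manifold is a surface that contains $S$ near $z$ and on which $d\eta\ne0$. By Lemma \ref{slow} it has coordinates $s$ and $\tau=\pm(\eta-\eta_z)$ in which $S=\{\tau=s^2\}$. The function $s'$ vanishes exactly on this parabola and has nonzero differential at $z$. After changing the sign of $s$ if necessary, the model is
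\begin{equation}\label{m1}
u'=u,\quad v'=-v,\quad s'=\kappa(s,\tau)(s^2-\tau),\quad\tau'=0,
\end{equation}
with $\kappa>0$ and $(u,v)\in\R^j\times\R^{n-j-1}$. Counting unstable directions, we see that $i=j+1$ on the branch $s>0$ of $S$, and $i=j$ on the branch $s<0$.

The \emph{box} at $z$ is a small closed coordinate box in this topological chart. In it we define cells $U_z$ and $V_z$ as follows.
\[
\begin{array}{l|c|l|l}
z&e(z)&U_z&V_z\\ \hline
\text{ordinary}&j&v=0&u=0\\
\text{critical sink}&j&v=0,\ s=0&u=0\\
\text{critical source}&j+1&v=0&u=0,\ s=0\\
\text{sink fold}&j&v=0,\ \tau=\min(s,0)^2&\text{not defined}\\
\text{source fold}&j+1&\text{not defined}&u=0,\ \tau=\max(s,0)^2
\end{array}
\]
These cells are locally flat. The cell $V_z$ has codimension $e(z)$. The cell $U_z$ has dimension $e(z)$ if $z$ is critical, and $e(z)+1$ otherwise. We use $(u,s)$ as coordinates on $U_z$, or just $u$ at a critical sink.

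The models show that $V_z$ consists of the points whose forward orbits stay in the box and converge to a point of $S\cap V_z$. The same holds for $U_z$ in backward time. Thus, except at a fold, these cells are smooth local stable and unstable manifolds, either of $z$ or of an arc of $S$.

\subsection{Fast orbits}

Let $W^u$ and $W^s$ denote unstable and stable manifolds for the fast flow; see \cite{HPS} for their smoothness. If $I\subset S$ is an open arc without folds on which $i=j$, then $\dim W^u(I)=j+1$ and $\codim W^s(I)=j$ in $Y$. Both manifolds are transverse to the slices. If $z$ is a fold with $i(z)=j$, then $W^u(z)$ and $W^s(z)$ are manifolds with boundary, of dimensions $j+1$ and $n-j$. Their boundaries are the strong unstable and stable manifolds, and lie in $s=0$ in \eqref{m1}.

A \emph{handle-slide} is a fast orbit whose ends are not folds and have the same value of $i$. We assume:
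\begin{enumerate}
\item[(A10)] For arcs $I,I'$ without folds, $W^u(I)$ and $W^s(I')$ are transverse in $Y$.
\item[(A11)] The pair $(f_{\eta_p},g)$ is Morse--Smale for each $p\in\Crit$.
\item[(A12)] Each slice contains at most one special point and at most one handle-slide, and never one of each.
\item[(A13)] If $z$ is a fold and $z'$ is another point of $S$ in its slice, then the interior and the boundary of $W^u(z)$ are transverse to $W^s(z')$ within the slice. The same holds with $u$ and $s$ exchanged.
\end{enumerate}

\begin{lem}\label{fast}
If a fast orbit runs from $z$ to $z'$, then $e(z')\le e(z)$, and $e(z')\le e(z)-1$ when $z\in\Crit$. Call the orbit \emph{rigid} if equality holds in the bound that applies. For a rigid orbit:
\begin{enumerate}
\item $z$ is ordinary or a sink, and $z'$ is ordinary or a source;
\item near the orbit, the extensions of $U_z$ and $V_{z'}$ by the flow are smooth, and they intersect transversally in that orbit;
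\item no rigid orbit starts at $z'$.
\end{enumerate}
\end{lem}

\begin{proof}
If $z$ is ordinary, let $P=W^u(I)$ for a short arc $I$ about $z$. If $z$ is special, let $P$ be the interior or the boundary of $W^u(z)$, whichever contains the orbit. Define $P'$ from $z'$ in the same way, using stable manifolds. By (A12) at most one of $z,z'$ is special. So (A10), (A11) or (A13) makes $P$ and $P'$ transverse in $Y$. As they share an orbit,
\[
\codim P'+1\le\dim P .
\]
Checking the five types of points gives
\[
e(z')\le\codim P',\qquad
\dim P\le\begin{cases}e(z)&\text{if }z\in\Crit,\\ e(z)+1&\text{otherwise.}\end{cases}
\]
The stated inequalities follow. Equality in the last two bounds requires (1), and requires that neither $P$ nor $P'$ be a boundary. In that case $P$ and $P'$ are, near the orbit, the extensions of $U_z$ and $V_{z'}$. For a rigid orbit their intersection is one-dimensional, which gives (2).

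Suppose a second rigid orbit runs from $z'$ to $z''$. By (1), $z'$ is ordinary. So each of the two orbits either is a handle-slide or has a special point as its other end. The points $z,z',z''$ are distinct and lie in one slice, so this contradicts (A12).
\end{proof}

\subsection{Fast-slow orbits}

A \emph{slow segment} is an arc of $S$ along which $\F$ strictly decreases. By Lemma \ref{slow} its interior points are ordinary, and it follows the slow equation $\eta'=-\mu$. The fast-slow orbits of \cite{SX} are the finite concatenations of fast orbits and slow segments, with adjacent slow segments merged.

\begin{lem}\label{paths}
The $0$-paths with ends in $S$ are exactly the fast-slow orbits. Along such a path, $e$ is nonincreasing on the points of $S$, and it drops when the path leaves a point of $\Crit$.
\end{lem}

\begin{proof}
A fast-slow orbit is clearly a $0$-path. Conversely, let $\gamma$ be a $0$-path with ends in $S$. Each component of $\gamma^{-1}(Y\setminus S)$ is mapped onto a whole fast orbit, and we must show that there are finitely many components.

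If not, they accumulate at some $c_0$, with $z=\gamma(c_0)\in S$. Then a subpath with one end at $z$ and the other in $S$ lies in the box at $z$ and contains infinitely many whole fast orbits. The model \eqref{m0} contains no such orbit, so $z$ is a fold. In \eqref{m1} each such orbit crosses $s=0$ with $s$ decreasing. Away from $z$ the subpath can meet $s=0$ only in this way, so it does so at most once. This is a contradiction.

On the interior of a slow segment, $e$ is constant. It cannot increase on leaving a source or on reaching a sink, and it drops on leaving a critical source. Lemma \ref{fast} deals with the fast orbits.
\end{proof}

\section{Adiabatic limit $\lambda\to0$}\label{s5}

\subsection{The chain complex}

Let $\mathcal N^0(p,q)$ be the set of fast-slow orbits from $p$ to $q$. Let $\C^0_k$ be the $\Z_2$-vector space with basis $\Crit_k$.

\begin{thm}\label{main}
For $p\in\Crit_{k+1}$ and $q\in\Crit_k$, the set $\mathcal N^0(p,q)$ is finite. The operator
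\[
\partial^0p=\sum_{q\in\Crit_k}\#\mathcal N^0(p,q)\,q
\]
satisfies $\partial^0\circ\partial^0=0$, and $H_k(\C^0,\partial^0)$ is canonically isomorphic to $H_{k-1}(N)$. Moreover $(\C^0,\partial^0)=\C^\lambda$ for all sufficiently small $\lambda\in\Lambda^{reg}$.
\end{thm}

\begin{thm}\label{conv}
Let $p,q\in\Crit$ and $\lambda_\nu\to0$. Any sequence of orbits of $X_{\lambda_\nu}$ from $p$ to $q$, parametrized by $\F$, has a subsequence converging uniformly to an element of $\mathcal N^0(p,q)$.
\end{thm}

Theorem \ref{conv} follows at once from Lemmas \ref{compact} and \ref{paths}. It implies Hausdorff convergence to each slow segment. By smooth dependence on initial conditions and parameters, it also implies $C^\infty_{loc}$ convergence to each fast orbit after a time shift. This is the notion of convergence in \cite{SX}.

To prove Theorem \ref{main} we apply Proposition \ref{compare} to the closed sets $B(q)=B^0(q)$. Condition (a) is part of Lemma \ref{compact}. Let $D_p$ be a small smooth disc about $p$ in $U_p$. It is a descending disc by \eqref{split}. By Lemma \ref{paths}, $p\notin B(q)$ when $q\ne p$ and $\ind q\ge\ind p$, so small discs are adapted. It remains to prove that the sets $\mathcal N^0(p,q)$ are finite and that
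\begin{equation}\label{goal}
\delta[D_p]=\sum_{q\in\Crit_k}\#\mathcal N^0(p,q)\,[D_q]\quad\text{in }G_k,\qquad p\in\Crit_{k+1}.
\end{equation}

\subsection{Meridians}

Fix $k$. A point lies in $B_k$ if and only if its forward limit under the fast flow does, and likewise for $B_{k+1}$. By Lemma \ref{paths}, $e\ge k$ on $S\cap B_k$ and $e\ge k+1$ on $S\cap B_{k+1}$.

Call $y\in B_k\setminus B_{k+1}$ \emph{plain} if, near $y$, the set $B_k$ is a locally flat topological submanifold of codimension $k$. For a small flattening chart $O$ about $y$ we then have $H_k(O,O\setminus B_k)=\Z_2$. The image of the generator in $G_k$ is the \emph{meridian} $m(y)$. The plain points form an open subset of $B_k$, on which $m$ is locally constant.

A \emph{junction} is a point $z\in S$ with $e(z)=k$ at which some fast orbit contained in $B_k$ starts. Such an orbit must be rigid. By Lemma \ref{fast}, a junction is an ordinary point or a sink fold, and no rigid orbit ends at a junction.

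\begin{lem}\label{plain}
Suppose that $z\in S\cap B_k$ has $e(z)=k$ and is not a junction. Then $B_k=V_z$ near $z$, and there are no junctions near $z$. Every point of $W^s(z)$ is plain and has meridian $m(z)$. If $z\in\Crit$, then $m(z)=[D_z]$.
\end{lem}

\begin{proof}
We first check that $S\cap B_k=S\cap V_z$ in a small box. If $z$ is a critical sink, all nearby points of $S$ descend to it. If $z$ is a critical source, they have $e=k-1$ and so are not in $B_k$. If $z$ is not critical, a path from $z$ to a critical point of index at least $k$ must begin with a slow segment on which $e=k$. So $z$ is not a sink fold. If $z$ is ordinary, the nearby points below it lie on that path, and those above it descend to $z$. If $z$ is a source fold, the path follows the branch $s>0$, while $e=k-1$ on the other branch.

Next, the forward orbit of a point of $B_k$ close enough to $z$ stays in the box. Otherwise the exit points of such orbits would accumulate at a point of $W^u(z)\setminus\{z\}$. That point would lie in the closed invariant set $B_k$, making $z$ a junction. Hence $B_k=V_z$ near $z$. No orbit in $V_z$ leaves a point of $S$, so there are no junctions nearby.

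The flow carries each point of $W^s(z)$ close to $z$ and preserves $B_k$. So the connected set $W^s(z)$ consists of plain points, and $m$ is constant on it. Finally, if $z$ is critical, then $U_z$ and $V_z$ are complementary coordinate planes, so $[D_z]=m(z)$.
\end{proof}

\begin{lem}\label{junction}
Let $z$ be a junction or a point of $\Crit_{k+1}$. Then only finitely many fast orbits starting at $z$ lie in $B_k$, and there is no junction other than $z$ near $z$. Let $z_1,\dots,z_l$ be the ends of these orbits, with repetition. Let $\Sigma$ be a small round sphere about $z$ in the coordinates on $U_z$. Then the $z_j$ and the points of $\Sigma\cap S\cap B_k$ are plain, and
\begin{equation}\label{sum}
\sum_{j=1}^l m(z_j)+\sum_{y\in\Sigma\cap S\cap B_k}m(y)=
\begin{cases}0&\text{if $z$ is a junction,}\\ \delta[D_z]&\text{if }z\in\Crit_{k+1}.\end{cases}
\end{equation}
\end{lem}

\begin{proof}
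The cell $U_z$ has dimension $k+1$. Near $z$, the points of $S\cap U_z$ other than $z$ are exactly the points of $S\setminus\{z\}$ with $e=k$. Every point of $U_z\setminus\{z\}$ has a forward limit with $e\le k$, so it is not in $B_{k+1}$. Hence $\Sigma$ has a class in $G_k$, and this class is the right side of \eqref{sum}. Indeed, at a junction the ball bounded by $\Sigma$ misses $B_{k+1}$. At a critical point, this ball and $D_z$ both generate $H_{k+1}(U_z,U_z\setminus\{z\})$.

Any fast orbit from $z$ in $B_k$ is rigid, and Lemma \ref{plain} applies to its end. By Lemma \ref{fast}(2), near the point where this orbit crosses $\Sigma$, the sets $U_z$ and $B_k$ are smooth and meet transversally in the orbit. So the crossing point is isolated in $\Sigma\cap B_k$. Each fast orbit from $z$ crosses $\Sigma$ once, and the set of all their crossing points is compact. Hence only finitely many of them lie in $B_k$.

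If other junctions accumulated at $z$, they would lie in $U_z$. Their orbits in $B_k$ would cross $\Sigma$ at points with $s\ne0$ and $s\to0$. These would accumulate at a point of $\Sigma\cap B_k\cap W^u(z)$, contradicting isolation.

Now shrink $\Sigma$ so that there is no other junction on or inside it. Then $\Sigma\cap B_k$ consists of the $l$ crossing points and the points $y\in\Sigma\cap S\cap B_k$. Near such a $y$, Lemma \ref{plain} shows that $U_z$ and $B_k$ are the local unstable and stable manifolds of an arc of $S$. So near every point of $\Sigma\cap B_k$, the sets $U_z$ and $B_k$ are smooth and meet transversally in a curve. In the coordinates on $U_z$, this curve crosses $\Sigma$ transversally. A small disc in $\Sigma$ about the point therefore represents the meridian of the curve in $U_z$, and hence the meridian of $B_k$ in $Y$. By excision, the class of $\Sigma$ is the sum of these meridians. By Lemma \ref{plain}, the $j$th crossing point has meridian $m(z_j)$.
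\end{proof}

\subsection{Counting fast-slow orbits}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $p\in\Crit_{k+1}$, and let $\Gamma$ be the union of all fast-slow orbits from $p$ to points of $\Crit_k$. It is a subset of $B_k$, and it is compact by Lemma \ref{compact}. By Lemma \ref{paths}, $e=k$ at every point of $\Gamma\cap S$ other than $p$. In particular, the fast orbits in $\Gamma$ are rigid. By Lemmas \ref{plain} and \ref{junction}, $\Gamma$ contains only finitely many junctions, and apart from these and $p$ all its points are plain.

Let $z$ be $p$ or a junction in $\Gamma$. In the notation of Lemma \ref{junction}, call $z_1,\dots,z_l$ and the points of $\Sigma\cap S\cap B_k$ below $z$ the \emph{exits} of $z$. They lie in $\Gamma$, and there is one for each way in which a path to $\Crit_k$ can leave $z$. For $z=p$ every point of $\Sigma$ is below $p$, so \eqref{sum} reads
\begin{equation}\label{start}
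\delta[D_p]=\sum_{y\text{ an exit of }p}m(y).
\end{equation}
If $z$ is a junction, exactly one point $z^+$ of $\Sigma\cap S$ is above $z$, and it lies in $B_k$. So \eqref{sum} reads
\begin{equation}\label{step}
m(z^+)=\sum_{y\text{ an exit of }z}m(y).
\end{equation}
No rigid orbit ends at $z$. Hence every path from $p$ reaches $z$ along $S$, from the side of $z^+$.

Starting from an exit $y$, a path in $\Gamma$ has a unique continuation until it reaches a point $q\in\Crit_k$, where it must stop, or a junction $z$. Indeed it can only descend along $S$, and at a source fold only one branch has $e=k$. All points before $z$ on this stretch are plain. So $m(y)=m(q)=[D_q]$ in the first case, and $m(y)=m(z^+)$ in the second.

Since $\F$ decreases, no path meets a junction twice. A fast-slow orbit from $p$ to $\Crit_k$ is thus the same as a sequence of choices of exits, and there are finitely many such sequences. Substituting \eqref{step} repeatedly into \eqref{start} produces one term $[D_q]$ for each element of $\mathcal N^0(p,q)$. This proves \eqref{goal}, and Proposition \ref{compare} gives the theorem.
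\end{proof}

\end{document}
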